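\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\bp}{\mathbf p}
\newcommand{\bN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\begin{center}
{\bf On $M$- and $U$-sets of positive measure\\
for multiple Walsh and trigonometric series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
We decide whether a set of positive measure must be an $M$-set for the
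$d$-dimensional Walsh and trigonometric systems. Every such set contains a
closed $M$-set of measure zero for convergence over cubes and for iterated
convergence and, if $d=2$, also for convergence over rectangles. If $d\ge3$,
both systems have $U$-sets of full measure for convergence over rectangles.
For the Walsh system this remains true for $\lambda$-convergence with any
$\lambda>1$.
\end{quote}

Bibliography: 22 titles.

\section*{Introduction}

A set $E$ is an \emph{$M$-set} for a system of functions if some nontrivial
series in this system converges to zero at every point outside $E$. Otherwise
$E$ is a \emph{$U$-set}. D.E.~Men'shov's example of a trigonometric
\emph{null-series}, that is, a nontrivial series converging to zero almost
everywhere, showed that an $M$-set may have measure zero \cite{Bari,Zyg}. For
the Walsh system, a perfect $M$-set of measure zero was found by V.A.~Skvortsov
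\cite{Skv}.

In one variable every set of positive measure is an $M$-set: by the
localization principle, the Fourier series of the indicator of a compact subset
converges to zero outside that subset. In several variables this principle
fails. Whether sets of positive measure are nevertheless $M$-sets for multiple
Walsh and trigonometric series, summed over rectangles or over cubes, was asked
in \cite{AFR,Kh02} and is recorded as an open question in \cite{KP}.

Classes of $U$-sets for multiple series were obtained by Sh.T.~Tetunashvili
\cite{Tet}, S.F.~Lukomskii \cite{Luk89}, M.G.~Plotnikov \cite{Plo} and, recently,
A.D.~Kazakova \cite{Kaz}. Multiple null-series were built by Lukomskii
\cite{Luk92} and N.N.~Kholshchevnikova \cite{Kh13}. The work closest to ours is
that of Kazakova and Plotnikov \cite{KP}. Their main theorem gives a closed
$M$-set for the $d$-dimensional Walsh system under rectangular, cubic and
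iterated convergence, all of whose sections parallel to the coordinate planes
have measure zero. They also show that its nonempty portions are $M$-sets, which
puts $M$-sets of measure zero inside small cubes.

We answer the question for both systems and in every dimension.

Theorem~\ref{T1} states that \emph{every set of positive measure} contains a
closed $M$-set with all such sections of measure zero. The null-series converges
to zero outside it over cubes, iteratively in any order and, if $d=2$, over
rectangles. Thus the existence theorem of \cite{KP} holds inside an arbitrary
set of positive measure, with the sole exception of rectangles for $d\ge3$.
Unlike the series of \cite{KP}, ours is not explicit.

The exception cannot be removed. Theorems~\ref{T2} and \ref{T3} give, for
$d\ge3$, \emph{$U$-sets of full measure} for convergence over rectangles. In
other words, there is a set of measure zero on which no nontrivial series can
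converge to zero. For the Walsh system the same set works for
$\lambda$-convergence with every $\lambda>1$, so passing from cubes to
rectangles arbitrarily close to cubes reverses the answer. We do not settle the
case of $\lambda$-convergence of trigonometric series for $d\ge3$.

The same threshold in the dimension occurs in I.L.~Bloshanskii's theory of
localization almost everywhere \cite{Blo,BB}. Here, however, an $M$-set requires
convergence at every point of its complement, and a $U$-set must exclude all
series, not only Fourier series.

\S~\ref{S1} collects definitions and general tools. The measures and sets are
constructed in \S~\ref{S2} and studied in \S~\ref{S3}. The theorems are stated
and proved in \S~\ref{S4}.

Several ideas come from earlier work. Multiplying by a cut-off in order to
control partial sums is in the spirit of Men'shov's correction theorem and of
S.V.~Kislyakov's version of it \cite{Kis}; we obtain the cut-off from a fixed
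point theorem. The $U$-sets are built on C.~Fefferman's function
$e^{i\rho xy}$ \cite{Fef} and on its dyadic analogue, the Walsh matrix, which
also underlies the sets of \cite{KP}. The Walsh counterpart of Fefferman's
divergence theorem is due to R.D.~Getsadze \cite{Get}. The use of quasi-measures
and nested cubes follows \cite{Plo,KP}. In the trigonometric case we bound
partial sums in the manner of Ash and Welland \cite{AW} and pass to the limit in
one group of variables at a time, as in \cite{Tet}.

\section{Preliminaries}\label{S1}

\subsection{Notation}

Throughout, $d\ge2$, $a:b=\{a,\dots,b\}$, $\one=(1,\dots,1)$ and
$e(t)=e^{2\pi it}$. Inequalities between vectors are coordinatewise. The
indicator of $E$ is $1_E$, and $\av fR$ is the mean of $f$ over $R$. For
$A\subset1:d$ we write $B=(1:d)\setminus A$ and
$\bg^A=\Pi_A\bg=(g^j)_{j\in A}$.

\subsection{Basic definitions and known facts}

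\subsubsection{}
Let $X$ be either the dyadic group $\G$ of sequences $x=(x_0,x_1,\dots)$ of
binary digits, or $\T=\mathbb R/\mathbb Z$. The normalized Haar measure on any
power of $X$ is $\mu$. The characters $\gamma_n$, $n\in\Gamma$, are the Walsh
functions $W_n(x)=(-1)^{\sum n_cx_c}$, where $n=\sum n_c2^c\in\Gamma=\mathbb N_0$,
or the exponentials $e(nx)$, $n\in\Gamma=\mathbb Z$. Put
$\gamma_\bn(\bg)=\prod_j\gamma_{n^j}(g^j)$ and $D_N=\sum_{|n|<N}\gamma_n$.

The partial sums of a series $\sum a_\bn\gamma_\bn$ are
\[
S_\bN(\bg)=\sum_{|n^1|<N^1,\dots,|n^d|<N^d}a_\bn\gamma_\bn(\bg).
\]
The series converges \emph{over rectangles} if $S_\bN$ has a limit as
$\min N^j\to\infty$. It \emph{$\lambda$-converges} if this holds under the
restriction $\max N^i/N^j\le\lambda$, and converges \emph{over cubes} if
$S_{N\one}$ has a limit. \emph{Iterated convergence} means that the summations
in the $d$ indices are carried out one after another and every single series
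that occurs converges.

\subsubsection{}
A dyadic interval of rank $k$ in $\G$ is obtained by fixing the first $k$
digits. In $[0,1]$ it is a usual dyadic interval of length $2^{-k}$. Dyadic
rectangles and cubes are products of these. A \emph{step function of rank $k$}
is constant on cubes of rank $k$. On $\G$ the operator $S_{2^k}$ averages over
intervals of rank $k$, and (see \cite{SWS})
\begin{equation}\label{Paley}
W_ND_N=\sum_cN_c\,(D_{2^{c+1}}-D_{2^c}).
\end{equation}
A Walsh series generates the \emph{quasi-measure} $\tau$, the finitely additive
function given on cubes $\Delta$ of rank $k$ by
$\tau(\Delta)=\mu(\Delta)S_{2^k\one}|_\Delta$. Step functions can be integrated
against $\tau$, and $a_\bn=\int W_\bn\,d\tau$. The complement of $\supp\tau$ is
the union of the cubes on all of whose subcubes $\tau$ vanishes.

\subsubsection{}
By the theorems of M.~Riesz and Paley \cite{Zyg,SWS}, applied in each variable,
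the operators $S_\bN$ are uniformly bounded on $L^4$. For a sequence $b=(b_N)$ put
\[
\|b\|_V=\sup_N|b_N|+\sup_{N_0<N_1<\dots}
\Big(\sum_i|b_{N_{i+1}}-b_{N_i}|^r\Big)^{1/r}.
\]
If $\|b\|_V<\infty$, then $b$ converges. We fix a finite $r$ for which
\begin{equation}\label{Var}
\int_X\big\|(S_Nf(x))_N\big\|_V^4\,d\mu(x)\le C\|f\|_4^4,\qquad f\in L^4(X).
\end{equation}
Such an $r$ exists by the variational Carleson theorem: see
\cite[Theorem~1.1]{OSTTW} for $\T$ and \cite{DL} for $\G$.

Let $K_m$ be the Fej\'er kernel on $\T$, and $K_m=D_{2^m}$ on $\G$. These
kernels are nonnegative polynomials forming an approximate identity. They define
a regular summation method, and their maximal operator is bounded on $L^4$.

\subsubsection{}
We use the uniqueness theorem of \cite{Tet,AFR}: a trigonometric series in any
number of variables that converges to zero everywhere over rectangles is trivial.

A trigonometric series with bounded coefficients defines a distribution $\tau$.
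For an even summable sequence $u$ put $\partial u(N)=u(N-1)-u(N)$ and
$\Var u=\sum_{N\ge1}|\partial u(N)|$. If the partial sums of a double series with
bounded coefficients are bounded at $\bp$, Abel summation gives
\begin{equation}\label{Abel}
\sum_\bn u_1(n^1)u_2(n^2)a_\bn e(\bn\cdot\bp)
=\sum_\bN\partial u_1(N^1)\,\partial u_2(N^2)\,S_\bN(\bp).
\end{equation}
Let $\Lambda_h$ be the triangular kernel on $[-h,h]$ with integral $1$. Then
$\widehat\Lambda_h(n)=(\sin\pi hn/\pi hn)^2$ and $\Var\widehat\Lambda_h\le C_0$.
Put $R_{h,k}\tau=\tau*(\Lambda_h\otimes\Lambda_k)$. We need the following form
of Schwarz's theorem.

\smallskip\noindent
(S) \emph{If a real distribution $b$ on $\T$ has bounded coefficients and
$\limsup_{h\to0}|b*\Lambda_h|\le M$ at every point of an open interval, then on
that interval $b$ is a function bounded by $M$.}

\smallskip\noindent
Indeed, $b*\Lambda_h$ is the second symmetric difference quotient of the
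continuous second primitive $G$ of $b$, so both functions $Mx^2/2\pm G$ are
convex there \cite[Ch.~I, \S10]{Zyg}.

\subsection{Auxiliary results}

We introduce a set $\mathcal K$ of shifts of a frequency $N$. For $\G$, a shift
is $\kappa=k\in\mathbb N_0$, and $N[\kappa]=N\oplus k$ is the digitwise sum
modulo~$2$. For $\T$, a shift is $\kappa=(\pm,k)$ with $k\in\mathbb Z$, and
$N[\kappa]=\pm N+k$. In both cases $w_\kappa=(1+|k|)^{-2}$, and
$N\mapsto N[\kappa]$ is injective. For vectors, shifts act coordinatewise and
the weights are multiplied.

\begin{lem}\label{Lloc}
Let $U$ be a neighbourhood of $x\in X$. There is a continuous function
$\theta\colon X\to[0,1]$, vanishing outside $U$, such that for all $N$
\[
(1-\theta(h))D_N(x-h)=\sum_{\kappa\in\mathcal K}c_{N,\kappa}
\overline{\gamma_{N[\kappa]}(h)},\qquad|c_{N,\kappa}|\le Cw_\kappa,
\]
with $C$ independent of $N$.
\end{lem}

\begin{proof}
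On $\G$, let $\theta$ be the indicator of a dyadic interval in $U$ containing
$x$, of rank $q$. By \eqref{Paley}, $(1-\theta(h))(W_ND_N)(x-h)$ is a step
function of rank $q$ bounded by $2^q$. Expand it in $W_k$, $k<2^q$. On $\T$, take
$\theta$ smooth and equal to $1$ near $x$, use
$D_N(t)=(e(Nt)-e((1-N)t))/(e(t)-1)$, and expand the smooth function
$(1-\theta(h))/(e(x-h)-1)$ in a Fourier series.
\end{proof}

\begin{lem}\label{Lfix}
Let $\nu$ be a probability measure on a compact metric space $Y$, and let
$E\subset Y$ be compact with $\nu(E)>0$. Give
$\mathcal B=\{\phi\in L^2(\nu):0\le\phi\le1\}$ the weak topology. Suppose that
$\Phi\colon\mathcal B\times Y\to[0,\infty]$ is lower semicontinuous and
$\int\Phi(\phi,y)\,d\nu(y)\le C$ for all $\phi\in\mathcal B$, where $0<C<\infty$.
Then there is $\phi\in\mathcal B$ such that $\phi\nu\ne0$,
$\supp(\phi\nu)\subset E$, and $\Phi(\phi,\cdot)$ is bounded on $\supp(\phi\nu)$.
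\end{lem}

\begin{proof}
The set $\mathcal B$ is convex, compact and metrizable. Hence $\Phi$ is the limit
of an increasing sequence of continuous functions $\Phi_k\ge0$. Put
$t=2C/\nu(E)$. Take a continuous $\zeta\colon[0,\infty)\to[0,1]$ equal to $1$ on
$[0,t]$ and to $0$ on $[t+1,\infty)$. The map
\[
\phi\mapsto1_E\,\zeta(\Phi_k(\phi,\cdot))
\]
of $\mathcal B$ into itself is continuous, because $\Phi_k$ is uniformly
continuous. By the Schauder--Tychonoff theorem it has a fixed point $\phi_k$.
Chebyshev's inequality gives $\int\phi_k\,d\nu\ge\nu(E)-C/t=\nu(E)/2$.

Let $\phi$ be the weak limit of a subsequence. Then $\phi\nu\ne0$ and
$\supp(\phi\nu)\subset E$. Suppose that $\Phi(\phi,y)>t+1$. Then
$\Phi_l(\phi,y)>t+1$ for some $l$. By continuity, $y$ has a neighbourhood on which
$\Phi_k(\phi_k,\cdot)\ge\Phi_l(\phi_k,\cdot)>t+1$ for all large $k$ of the
subsequence. There these $\phi_k$, and therefore $\phi$, vanish $\nu$-almost
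everywhere. So $y\notin\supp(\phi\nu)$.
\end{proof}

The next lemma is an energy pigeonhole argument. It holds both in $\G^2$ and in
$[0,1]^2$. Halving each side of a dyadic rectangle $L$ times divides it into
$4^L$ parts, which we call its \emph{cells}.

\begin{lem}\label{Lwin}
Let $\eps>0$, $L,J\in\mathbb N$ and $J\ge8\cdot64^L\eps^{-2}$. Let $|v|\le1$ on
a dyadic square $\Delta$ of rank $k$, and $|\av v\Delta|\ge\eps$. Then for some
$i\in1:J$ there is a dyadic rectangle $R\subset\Delta$, with sides of ranks
$k+(i-1)L$ and $k+(J-i)L$, such that $c=\av vR$ satisfies
\[
|c|\ge\eps/2,\qquad|\av vI-c|\le4^{-L}|c|\quad\text{for every cell $I$ of $R$.}
\]
\end{lem}

\begin{proof}
Normalize the measure of $\Delta$ to $1$. Let $\mathsf E_{a,b}$ average over
rectangles with sides of ranks $k+aL$ and $k+bL$. Put
\[
u_i=(\mathsf E_{i,J-i+1}-\mathsf E_{i-1,J-i+1})v
+(\mathsf E_{i-1,J-i+1}-\mathsf E_{i-1,J-i})v .
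\]
The two terms are orthogonal. As $i$ varies, the first operators are mutually
orthogonal projections, and so are the second. Hence $\sum_i\|u_i\|_2^2\le2$, and
$\|u_i\|_2\le\sqrt{2/J}$ for some $i$. On a cell $I$ of a rectangle $R$ of the
stated shape, $u_i=\av vI-\av vR$. Therefore
$\max_R|u_i|\le2^L\av{|u_i|^2}R^{1/2}$. The average over all such $R$ of
$|\av vR|-4^L\max_R|u_i|$ is thus at least $\eps-8^L\sqrt{2/J}\ge\eps/2$. Choose
$R$ for which this quantity is at least $\eps/2$.
\end{proof}

\section{Construction of the measures and sets}\label{S2}

\subsection{The measure $\nu$ and the functional $\Phi$}\label{SSnu}

Let $\sigma$ be a probability measure on $X$ with $\mu(\supp\sigma)=0$ and
$\widehat\sigma\in\ell^4$. On $\T$ such a measure exists by Salem's theorem
\cite{Sal}. On $\G$, split the digits into consecutive groups of lengths $2s+1$,
$s\ge1$. Denote the digits of the $s$-th group by
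$u_1,\dots,u_s,v_1,\dots,v_s,w$, put $b_s=(-1)^{w+\sum u_iv_i}$, and let $\sigma$
be the Riesz product $\prod_s(1+b_s)$. Its support is the null set where all
$b_s=1$. Each $b_s$ has mean zero and $4^s$ nonzero coefficients of modulus
$2^{-s}$, so $\|\widehat\sigma\|_4^4=\prod_s(1+4^{-s})<\infty$.

Let $\nu$ be the distribution of a random point $\bg\in X^d$ for which
$g^1,\dots,g^{d-1}$ and $g^1+\dots+g^d$ are independent, with distributions
$\mu,\dots,\mu$ and $\sigma$. Then $\widehat\nu(k\one)=\widehat\sigma(k)$ and all
other coefficients vanish. In particular, $\nu$ is symmetric in the coordinates.

If $A\ne1:d$, the projection of $\nu$ to $X^A$ is $\mu$. The conditional measure
$\nu_x$ on $X^B$, $x\in X^A$, is built in the same way from a translate of
$\sigma$, so that $\|\widehat{\nu_x}\|_4=\|\widehat\sigma\|_4$. For
$\phi\in\mathcal B$, $\tau=\phi\nu$ and $\bn\in\Gamma^B$ put
\[
\tau^A_\bn(x)=\int_{X^B}\phi(x,y)\overline{\gamma_\bn(y)}\,d\nu_x(y).
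\]
This function is bounded by $1$, and its Fourier coefficients are
$\widehat\tau(\cdot,\bn)$. For $A=\emptyset$ it is the number $\widehat\tau(\bn)$.

For $A\ne1:d$ and $j\in A$ define
\begin{align*}
\Phi_A(\phi,\bg)&=\sum_{\kappa\in\mathcal K^B}w_\kappa\sum_{N\ge1}
\big|S_{N\one}\tau^A_{(N\one)[\kappa]}(\bg^A)\big|^4,\\
\Psi_{A,j}(\phi,\bg)&=\sum_{\bn\in\Gamma^B}\sup_\bm
\big\|\big(S^{(j)}_NK_\bm\tau^A_\bn(\bg^A)\big)_N\big\|_V^4 .
\end{align*}
Here $S_N^{(j)}$ acts in the $j$-th variable, and $K_\bm$ is convolution with
$K_{m^i}$ in each variable $i\in A\setminus\{j\}$. Let $\Phi$ be the sum of all
$\Phi_A$ and $\Psi_{A,j}$.

\subsection{The set $H_\G$}

Let $d\ge3$ and $k_1=0$. Given $k_l$, put $\eps_l=2^{-l-dk_l}$, choose an even
$L_l>8+64/\eps_l$, and set
\[
J_l=8\cdot64^{L_l}\eps_l^{-2},\qquad k_l'=k_l+J_lL_l,\qquad
q_l=k_l'+l,\qquad k_{l+1}=q_l+1.
\]
Define
\[
\beta_l(x,y)=(-1)^{\sum_{0\le c<J_lL_l}x_{k_l+c}\,y_{k_l'-1-c}},\qquad
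\chi_l(\bg)=\beta_l(g^1,g^2)\,W_{2^{q_l}\one}(\bg),
\]
\[
H_\G=\{\bg\in\G^d:\chi_l(\bg)=1\text{ for all sufficiently large }l\}.
\]
The function $\chi_l$ is a step function of rank $k_{l+1}$, and it changes sign
when the digit of $g^d$ in place $q_l$ is changed. This has two consequences.
First, $\chi_l=1$ on exactly half of each cube of rank $k_l$, so $\mu(H_\G)=0$.
Second, since $d\ge3$, the projection of $H_\G$ to the first two coordinates is
the whole of $\G^2$.

\subsection{The set $H_\T$}

Let $d\ge3$ and
\[
U_s=\{(x,y)\in(0,1)^2:\operatorname{dist}(\rho_sxy,\mathbb Z)<2^{-s-1}\},\qquad
H_0=\bigcap_{i}\bigcup_{s\ge i}U_s .
\]
The numbers $\rho_s$ are chosen in Lemma~\ref{Lrho}, which in particular gives
$\mu(H_0)=0$. Take a dense $G_\delta$ set $Z\subset\T^{d-2}$ of measure zero, and
put
\[
H_\T=(\T^2\times Z)\cup(H_0\times\T^{d-2}).
\]

\section{Auxiliary lemmas}\label{S3}

\begin{lem}\label{LPhi}
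The functional $\Phi$ is lower semicontinuous on $\mathcal B\times X^d$, and
$\int\Phi(\phi,\cdot)\,d\nu\le C$ for all $\phi\in\mathcal B$. Moreover,
$\widehat{\phi\nu}\in\ell^4$.
\end{lem}

\begin{proof}
Each partial sum in the definition of $\Phi$ involves finitely many coefficients
of $\phi\nu$, so it is continuous in $(\phi,\bg)$. Sums and suprema of
nonnegative lower semicontinuous functions are lower semicontinuous.

We use the classical majorant property of the exponent $4$. The measure
$\nu_x*\nu_x$ has a density in $L^2$, and it dominates the convolution square of
$\phi(x,\cdot)\nu_x$. Parseval's identity then gives
$\sum_\bn|\tau^A_\bn(x)|^4\le\|\widehat\sigma\|_4^4$. Hence
\begin{equation}\label{l4}
\sum_{\bn\in\Gamma^B}\|\tau^A_\bn\|_4^4\le\|\widehat\sigma\|_4^4 .
\end{equation}
For $A=\emptyset$ this is the last assertion.

The functions $\Phi_A$ and $\Psi_{A,j}$ depend on $\bg$ only through $\bg^A$, so
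their $\nu$-integrals are integrals against $\mu$. The bound for $\Phi_A$ follows
from \eqref{l4}, the boundedness of $S_{N\one}$ on $L^4$, and
$\sum w_\kappa<\infty$. For $\Psi_{A,j}$, Minkowski's inequality gives
\[
\|(S^{(j)}_NK_\bm f)_N\|_V\le K_\bm\big(\|(S^{(j)}_Nf)_N\|_V\big).
\]
Apply the maximal inequality in each variable of $A\setminus\{j\}$, then
\eqref{Var}, and then \eqref{l4}.
\end{proof}

\begin{lem}\label{Lomega}
Let $L$ be even, $N=(2^L-1)/3$, and
$\omega(x,y)=(-1)^{\sum_{c<L}x_cy_{L-1-c}}$ on $\G^2$. If the first $L$ digits of
$z\in\G$ are $0,1,\dots,0,1$, then $|S_{N,N}\,\omega(z,z)|\ge L/8$.
\end{lem}

\begin{proof}
Put $\bar y=\sum_{c<L}y_{L-1-c}2^c$. Then
$\omega(x,y)=W_{\bar y}(x)=W_{\bar x}(y)$ and $\bar z=N$. The $N$-th partial sum
of $\omega$ in $x$, taken at $x=z$, is $u(y)W_N(y)$, where $u=1_{\{\bar y<N\}}$.
By \eqref{Paley},
\[
S_N(uW_N)(z)=W_N(z)\sum_{c<L,\ c\text{ even}}(S_{2^{c+1}}u-S_{2^c}u)(z).
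\]
The average $S_{2^c}u(z)$ is the fractional part of $N2^{c-L}$. For even $c<L$ it
equals $(1-2^{c-L})/3\in[1/4,1/3)$, and $S_{2^{c+1}}u(z)$ is twice as large. So
each of the $L/2$ terms is at least $1/4$.
\end{proof}

In the next lemma it is essential that partial sums are assumed bounded only
where $f\ne0$.

\begin{lem}\label{Lkey}
Let $\Delta\subset\G^2$ be a square of rank $k_l$ and $f$ a step function of rank
$k_l'$. Suppose that $|S_\bN f(\bp)|\le1$ whenever $\bN\le2^{k'_l}\one$,
$\bp\in\Delta$ and $f(\bp)\ne0$. Then $|\av{\beta_lf}\Delta|<\eps_l$.
\end{lem}

\begin{proof}
We drop the index $l$. Since $f=S_{2^{k'}\one}f$, we have $|f|\le1$ on $\Delta$.
Suppose the conclusion fails. Apply Lemma~\ref{Lwin} to $v=\beta f$, obtaining
$i$, $R$ and $c$. Let $a=k+(i-1)L$ and $b=k+(J-i)L$ be the ranks of the sides of
$R$. If $T$ denotes deletion of the first digit, then
\[
\beta(x,y)=\prod_{j=1}^J\omega\big(T^{k+(j-1)L}x,\;T^{k+(J-j)L}y\big).
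\]
On $R$, the digits of $y$ in the factors with $j>i$ are fixed, and so are the
digits of $x$ in the factors with $j<i$. Hence on $R$
\[
\beta(x,y)=\omega(T^ax,T^by)\,W_\xi(x)W_\eta(y),
\]
where $\xi,\eta<2^{k'}$ are multiples of $2^{a+L}$ and $2^{b+L}$, respectively.

Take $N$ and $z$ from Lemma~\ref{Lomega}. Let $I$ be the cell of $R$ on which
$T^ax$ and $T^by$ have the same first $L$ digits as $z$. As $\av vI\ne0$, there is
$\bp\in I$ with $f(\bp)\ne0$. Let $\Sigma$ be the sum of the terms of the Fourier
series of $f$ at $\bp$ with indices in $[\xi,\xi+2^aN)\times[\eta,\eta+2^bN)$. It
is an alternating sum of at most four partial sums, so $|\Sigma|\le4$.

On the other hand,
$\sum_{\xi\le n<\xi+2^aN}W_n(t)=W_\xi(t)D_{2^a}(t)D_N(T^at)$, and similarly in
the second variable. Therefore
\[
\Sigma=\pm\int_{\G^2}\widetilde v(x,y)\,\omega(x,y)\,D_N(z+x)D_N(z+y)\,d\mu ,
\]
where $\widetilde v$ is the step function of rank $L$ formed by the means of $v$
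over the cells of $R$. We have $|\widetilde v-c|\le4^{-L}|c|$ and
$\|D_N\|_1^2\le N<4^L$. Lemma~\ref{Lomega} now gives
$|\Sigma|\ge|c|(L/8-1)\ge\frac\eps2(L/8-1)>4$, a contradiction.
\end{proof}

We turn to the trigonometric system. Call a closed dyadic square
$\Delta\subset(0,1)^2$ \emph{admissible}. Let $\mathcal F(\Delta)$ consist of the
real functions $f$ on $\Delta$ with $|f|\le1$ for which there is a double series
with bounded coefficients such that its distribution equals $f$ in the interior
of $\Delta$, and $\sup_\bN|S_\bN|\le1$ almost everywhere on $\{f\ne0\}$.

\begin{lem}\label{Lchirp}
For every admissible $\Delta$,
\[
\sup_{f\in\mathcal F(\Delta)}|\av{f\,e(-\rho xy)}\Delta|\to0
\quad\text{as }|\rho|\to\infty .
\]
\end{lem}

\begin{proof}
Since $f$ is real, it suffices to consider $\rho>0$. Suppose that
$|\av{f_s\,e(-\varrho_sxy)}\Delta|\ge\eps$ for some $f_s\in\mathcal F(\Delta)$ and
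$\varrho_s\to\infty$.

\emph{Rescaling.} Take $L=s$ and the least $J$ allowed in Lemma~\ref{Lwin}.
Define the integer $k$ by $1\le\varrho_s2^{-2k-JL}<4$. Passing to a sparse
subsequence, we may assume that $k$ exceeds both $s$ and the rank of $\Delta$.
Apply Lemma~\ref{Lwin} to $f_s\,e(-\varrho_sxy)$ on a subsquare of rank $k$ where
its mean has modulus at least $\eps$. We get a rectangle $R_s$, with centre
$(x_s,y_s)$, such that $2^s\le\varrho_s\mu(R_s)<2^{s+2}$.

The substitution $(x,y)\to(x_s+\alpha_sx,\,y_s+\alpha_s'y)$, with suitable
$\alpha_s,\alpha_s'\to0$ satisfying $\varrho_s\alpha_s\alpha_s'=1$, turns $R_s$
into the square of side $(\varrho_s\mu(R_s))^{1/2}$ centred at $0$. This side
tends to infinity, while the sides of the cells tend to zero. The phase
$\varrho_sxy$ becomes
\[
\mathrm{const}+\xi_sx+\eta_sy+xy,\qquad
\xi_s=y_s/\alpha_s'\to\infty,\quad\eta_s=x_s/\alpha_s\to\infty .
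\]
Let $\widetilde f_s$ be $f_s|_{R_s}$ in the new variables, extended by zero.
Along a subsequence, for each pair of signs $\delta=(\delta_1,\delta_2)$,
\[
\widetilde f_s\,e(-\delta_1\xi_sx-\delta_2\eta_sy)\to g_\delta
\quad\text{weakly$^*$ in }L^\infty(\mathbb R^2).
\]
The conclusion of Lemma~\ref{Lwin} implies that $g_{++}=c\,e(xy)$ with a constant
$c$, $|c|\ge\eps/2$.

\emph{Testing.} Let $\psi\in C_c^\infty(\mathbb R)$, and suppose that the total
variation of $\widehat\psi$ is at most $2$. Put $\psi^\pm(t)=\psi(\pm t)$ and
\[
\psi_s(t)=\psi^+(t)e(\xi_st)+\psi^-(t)e(-\xi_st).
\]
Define $\psi_s'$ in the same way with $\eta_s$. These kernels are even. In the
original variables they correspond to the even multipliers
$\widehat{\psi_s}(\alpha_sn)$ and $\widehat{\psi_s'}(\alpha'_sn)$, each with
$\Var\le2$. By \eqref{Abel}, for large $s$,
\[
|\widetilde f_s*(\psi_s\otimes\psi_s')|\le4\quad
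\text{almost everywhere on }\{\widetilde f_s\ne0\}\cap[-1,1]^2 .
\]
Uniformly on $[-1,1]^2$ this convolution equals
\[
\sum_\delta e(\delta_1\xi_sx+\delta_2\eta_sy)\,G_\delta(x,y)+o(1),\qquad
G_\delta=g_\delta*(\psi^{\delta_1}\otimes\psi^{\delta_2}).
\]

Take a square $I\subset[-1,1]^2$ around $0$ so small that
$|G_\delta-G_\delta(0)|\le1$ on $I$ for all $\delta$, and
$|\av{g_{++}}I|>\eps/3$. Since $|\widetilde f_s|\le1$, for large $s$ the set
$\{\widetilde f_s\ne0\}$ occupies at least the fraction $\eps/3$ of $I$. Almost
everywhere on this part of $I$ we have $|q(\xi_sx,\eta_sy)|\le9$, where
\[
q(u,v)=\sum_\delta G_\delta(0)\,e(\delta_1u+\delta_2v).
\]
As $\xi_s,\eta_s\to\infty$, it follows that $|q|\le9$ on a subset of $\T^2$ of
measure at least $\eps/3$. The polynomial $q$ lies in a fixed four-dimensional
space whose nonzero elements vanish only on null sets. By compactness of the unit
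sphere of that space, the coefficients of $q$ are bounded by a constant depending
only on $\eps$. Thus the quantity
\[
c^{-1}G_{++}(0)=\iint\psi(x)\psi(y)e(xy)\,dx\,dy
=\iint\widehat\psi(u)\widehat\psi(v)e(-uv)\,du\,dv
\]
is bounded independently of $\psi$.

Let $\widehat\psi$ be the convolution of $1_{[0,M]}$ with a nonnegative Schwartz
approximate identity whose Fourier transform has compact support. Then $\psi$
satisfies our assumptions, and the last integral can be made arbitrarily close to
$\int_0^M\!\int_0^Me(-uv)\,du\,dv$. The imaginary part of this is
\[
-\int_0^M\frac{1-\cos2\pi Mu}{2\pi u}\,du ,
\]
which is unbounded as $M\to\infty$. This is a contradiction.
\end{proof}

\begin{lem}\label{Lrho}
The numbers $\rho_s$ can be chosen so that $\mu(U_s)<2^{1-s}$ and
$|\av f{\Delta\cap U_s}-\av f\Delta|<1/s$ for all admissible $\Delta$ of rank at
most $s$ and all $f\in\mathcal F(\Delta)$.
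\end{lem}

\begin{proof}
Fix $s$, and let $u$ be the indicator of the arc $|t|<2^{-s-1}$ of $\T$. For every
bounded measurable $v$ on $\T$, the mean of $v(\rho xy)$ over a fixed square tends
to $\int v\,d\mu$ as $\rho\to\infty$. Write $u-2^{-s}$ as a trigonometric
polynomial without constant term plus a bounded remainder $v$ with $\|v\|_1$
arbitrarily small. Apply Lemma~\ref{Lchirp} to the terms of the polynomial, and
the preceding remark to $|v|$. We find that
\[
\av{f\,u(\rho xy)}\Delta-2^{-s}\av f\Delta\to0
\]
uniformly in $f\in\mathcal F(\Delta)$. Also $\av{u(\rho xy)}\Delta\to2^{-s}$, and
the same holds for $[0,1]^2$. Only finitely many squares are involved, so any
sufficiently large $\rho$ will do.
\end{proof}

\begin{lem}\label{Lbdd}
Let a real double trigonometric series $\tau$ have bounded coefficients and
satisfy
\begin{equation}\label{rows}
\sup_{N,n}\Big|\sum_{|m|<N}a_{m,n}e(mx)\Big|<\infty\quad\text{for every }x\in\T .
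\end{equation}
Let $Q=I_1\times I_2$ be an open square, and $\sup_\bN|S_\bN|\le M$ on
$Q\cap\supp\tau$. Then on $Q$ the distribution $\tau$ is a function bounded by
$M'=C_0^2M$.
\end{lem}

\begin{proof}
By \eqref{Abel}, $|R_{h,k}\tau|\le M'$ on $Q\cap\supp\tau$. At a point outside
$\supp\tau$ we have $R_{h,k}\tau=0$ for all small $h,k$.

Fix $x\in I_1$. By \eqref{rows} and Abel summation, the numbers
$b_n(h)=\sum_ma_{m,n}\widehat\Lambda_h(m)e(mx)$ are bounded uniformly in $n$ and
$h$. Every sequence of values of $h$ tending to $0$ has a subsequence $(h_i)$
along which all $b_n(h_i)$ converge. The limits are the coefficients of a real
distribution $b$, and $b*\Lambda_k(y)=\lim_iR_{h_i,k}\tau(x,y)$. So (S) shows that
$|b|\le M'$ on $I_2$.

For real $u\in C_c^\infty(I_2)$, let $\tau_u$ be the distribution
$u'\mapsto\tau(u'\otimes u)$ on $\T$. Its coefficients are bounded. By dominated
convergence, $\tau_u*\Lambda_{h_i}(x)\to b(u)$, and $|b(u)|\le M'\|u\|_1$. Hence
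$\limsup_{h\to0}|\tau_u*\Lambda_h(x)|\le M'\|u\|_1$ for every $x\in I_1$. A second
application of (S) gives $|\tau(u'\otimes u)|\le M'\|u'\|_1\|u\|_1$ for
$u'\in C_c^\infty(I_1)$. It remains to convolve $\tau$ with product mollifiers.
\end{proof}

\begin{lem}\label{Ltwo}
Let a double trigonometric series have bounded coefficients, satisfy
\eqref{rows}, and have bounded partial sums at each point of $\T^2$. If it
converges to zero over rectangles on $H_0$, then it is trivial.
\end{lem}

\begin{proof}
The real and imaginary parts of the series satisfy the same hypotheses. So assume
that its distribution $\tau$ is real and nonzero. By Baire's theorem,
$\sup_\bN|S_\bN|$ is bounded on a nonempty portion $Q\cap\supp\tau$, where $Q$ is
an open square. By Lemma~\ref{Lbdd}, $\tau$ is a bounded function $f$ on $Q$.
After multiplying by a real constant, we may assume that
$f|_\Delta\in\mathcal F(\Delta)$ for all admissible $\Delta\subset Q$, and that
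$f>c$ on a set of positive measure, for some $c>0$.

Call an open set $V\subset Q\cap(0,1)^2$ \emph{good} if $f>c$ on a subset of $V$
of positive measure. Given a good $V$ and $i\in\mathbb N$, choose an admissible
$\Delta\subset V$ with $\av f\Delta>c$. By Lemma~\ref{Lrho},
$\av f{\Delta\cap U_s}>c$ for some $s>i$. Hence $f$ has a Lebesgue point
$\bp\in V\cap U_s$ with $f(\bp)>c$, and $R_{h,h}\tau(\bp)>c$ for some $h<1/i$. A
small neighbourhood of $\bp$ is then good, its closure lies in $V\cap U_s$, and
$R_{h,h}\tau>c$ on it.

Doing this for $i=1,2,\dots$ gives nested sets with a common point
$\bp^*\in H_0$, at which $\limsup_{h\to0}R_{h,h}\tau(\bp^*)\ge c$. But the sums
$S_\bN(\bp^*)$ are bounded and tend to zero. Since
$\Var\widehat\Lambda_h\le C_0$ and $\partial\widehat\Lambda_h(N)\to0$ for each
fixed $N$, formula \eqref{Abel} gives $R_{h,h}\tau(\bp^*)\to0$. This is a
contradiction.
\end{proof}

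\section{Main results}\label{S4}

\begin{theorem}\label{T1}
Let $X=\G$ or $\T$, let $d\ge2$, and let $E\subset X^d$ be a measurable set of
positive measure. There is a probability measure whose support $F$ lies in $E$
and which has the following properties.
\begin{enumerate}
\item For each $k\in1:d$, every section of $F$ by a $k$-dimensional plane
parallel to a coordinate plane has $k$-dimensional measure zero. In particular,
$\mu(F)=0$.
\item At every point outside $F$, the Fourier series of the measure converges to
zero over cubes, and iteratively in any order.
\item If $d=2$, it also converges to zero over rectangles at these points.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $E$ is compact. The average of $\nu(E-\mathbf t)$ over
$\mathbf t\in X^d$ is $\mu(E)$, and translating $\nu$ amounts to translating
$\sigma$. So we may assume that $\nu(E)>0$. Take $\phi$ from Lemmas~\ref{Lfix} and
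\ref{LPhi}, and put $\tau=\phi\nu$ and $F=\supp\tau\subset E$. The required
measure is $\tau/\tau(X^d)$. Property 1 holds because
$g^1+\dots+g^d\in\supp\sigma$ on $F$.

Fix $\bg\notin F$ and put
\[
\mathcal A=\{A\subset1:d\colon\ \bg^A\in\Pi_AF\}.
\]
This family contains $\emptyset$, is closed under taking subsets, and does not
contain $1:d$. Recall that $\Phi_A$ and $\Psi_{A,j}$ depend on $\bg$ only through
$\bg^A$ and are finite on $F$. Hence
\begin{equation}\label{fin}
\Phi_A(\phi,\bg)<\infty,\quad\Psi_{A,j}(\phi,\bg)<\infty
\qquad(A\in\mathcal A,\ j\in A).
\end{equation}
Choose neighbourhoods $O_j$ of $g^j$ such that $\prod_{j\in A}O_j$ is disjoint
from $\Pi_AF$ for every $A\notin\mathcal A$. Let $\theta_j=\theta_j(h^j)$ be given
by Lemma~\ref{Lloc} for $g^j$ and $O_j$.

Expand $1=\prod_j(\theta_j+(1-\theta_j))$. On $F$, only those terms survive whose
factors $\theta_j$ are indexed by a member of $\mathcal A$. In these terms write
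$\theta_j=1-(1-\theta_j)$ and expand again. We obtain
$1=\sum_{A\in\mathcal A}z_A\prod_{j\in B}(1-\theta_j)$ on $F$, with integers
$z_A$. Insert this in $S_\bN\tau(\bg)=\int\prod_jD_{N^j}(g^j-h^j)\,d\tau(\bh)$.
Lemma~\ref{Lloc} gives
\begin{equation}\label{split}
|S_\bN\tau(\bg)|\le C\sum_{A\in\mathcal A}\ \sum_{\kappa\in\mathcal K^B}
w_\kappa\big|S_{\bN^A}\tau^A_{\bN^B[\kappa]}(\bg^A)\big| .
\end{equation}

\emph{Cubes.} Let $\bN=N\one$. By H\"older's inequality, the fourth power of the
inner sum in \eqref{split} is at most a constant times
$\sum_\kappa w_\kappa|S_{N\one}\tau^A_{(N\one)[\kappa]}(\bg^A)|^4$. This is the
$N$-th term of the convergent series $\Phi_A(\phi,\bg)$, so it tends to zero.

\emph{Rectangles, $d=2$.} Every $A\in\mathcal A$ is empty or a single point $j$.
In the first case $\widehat\tau\in\ell^4$. In the second, the sequence
$n\mapsto\sup_N|S_N\tau^A_n(g^j)|$ is in $\ell^4$ by \eqref{fin}. In both cases
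the inner sum in \eqref{split} tends to zero as $\min N^i\to\infty$, by dominated
convergence.

\emph{Iterated convergence.} By symmetry we may sum first in $n^d$, then in
$n^{d-1}$, and so on. Put $A_j=j:d$, $A_{d+1}=\emptyset$ and
$b_{d+1}=\widehat\tau$. We prove by downward induction that the series
\[
b_j(\bn)=\sum_{n\in\Gamma}b_{j+1}(\bn,n)\gamma_n(g^j),\qquad\bn\in\Gamma^{j-1},
\]
converge, and that $b_j=0$ if $A_j\notin\mathcal A$. For $j=1$ this is the desired
assertion.

Suppose that the claim is proved for all indices greater than $j$. Write $\Lim$
for $\lim_{m^{j+1}}\cdots\lim_{m^d}$, and let $K_\bm$ act in the variables of
$A_{j+1}$. By regularity of the summation method,
$b_{j+1}(\bn,n)=\Lim K_\bm\tau^{A_{j+1}}_{(\bn,n)}(\bg^{A_{j+1}})$. So the $N$-th
partial sum of the series for $b_j(\bn)$ is
\begin{equation}\label{sN}
s_N=\Lim\int\overline{\gamma_\bn(h^1,\dots,h^{j-1})}\,D_N(g^j-h^j)
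\prod_{i>j}K_{m^i}(g^i-h^i)\,d\tau(\bh).
\end{equation}
If $A_j\in\mathcal A$, the integral equals
$S_N^{(j)}K_\bm\tau^{A_j}_\bn(\bg^{A_j})$. Then $\|(s_N)\|_V<\infty$ by
\eqref{fin}, and the series converges. If $A_{j+1}\notin\mathcal A$, then
$A_j\notin\mathcal A$ and $b_{j+1}=0$, so there is nothing to prove.

There remains the case $A_j\notin\mathcal A$, $A_{j+1}\in\mathcal A$. Here
$b_{j+1}\in\ell^4$. This follows from the finiteness of $\Psi_{A_{j+1},j+1}$ if
$j<d$, and from Lemma~\ref{LPhi} if $j=d$. Insert $1=\theta_j+(1-\theta_j)$ in
\eqref{sN}. A point $\bh\in F$ with $h^j\in O_j$ has $h^i\notin O_i$ for some
$i>j$, and the projection of $\tau$ to $X^{A_{j+1}}$ is at most $\mu$. So the part
with $\theta_j$ is bounded by
\[
\|D_N\|_\infty\sum_{i>j}\int_{X\setminus O_i}K_{m^i}(g^i-h)\,d\mu(h),
\]
and contributes nothing to the limit. By Lemma~\ref{Lloc} and dominated
convergence, the other part gives
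$s_N=\sum_\kappa c_{N,\kappa}b_{j+1}(\bn,N[\kappa])$. This tends to zero as
$N\to\infty$, which completes the induction.
\end{proof}

\begin{theorem}\label{T2}
Let $d\ge3$. If a $d$-dimensional Walsh series $\lambda$-converges to zero on the
null set $H_\G$ for some $\lambda>1$, then it is trivial. Thus
$\G^d\setminus H_\G$ is a $U$-set of full measure for $\lambda$-convergence with
every $\lambda>1$, and for convergence over rectangles.
\end{theorem}

\begin{proof}
We may assume that the coefficients are real. Suppose that the quasi-measure
$\tau$ of the series is nonzero. For $\bm=(m^1,m^2,\bn)$, with
$\bn\in\mathbb N_0^{d-2}$, put
\[
\Sigma_\bm(x,y)=\sum_{i<m^1,\ j<m^2}a_{i,j,\bn}W_i(x)W_j(y).
\]
Let $\mathcal I_l$ be the finite set of those $\bm$ all of whose coordinates lie
in $[2^{q_l},2^{q_l}+2^{k_l'}]$.

Given $(x,y)\in\G^2$, choose $\mathbf z$ with $(x,y,\mathbf z)\in H_\G$. For
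$\bm\in\mathcal I_l$, the product $\Sigma_\bm(x,y)W_\bn(\mathbf z)$ is an
alternating sum of $2^{d-2}$ partial sums $S_\bN(x,y,\mathbf z)$, with
$\min N^j\ge2^{q_l}$ and $\max N^i/N^j\le1+2^{1-l}$. These tend to zero as
$l\to\infty$. Hence
\[
\Sigma^*=\sup_l\max_{\bm\in\mathcal I_l}|\Sigma_\bm|
\]
is finite at every point of $\G^2$. It is also lower semicontinuous.

Let $P$ be the projection of $\supp\tau$ to the first two coordinates. By Baire's
theorem there is a dyadic square $Q$ meeting $P$ such that $\Sigma^*$ is bounded
on $P\cap Q$. Multiplying the series by a constant, we assume that
$\Sigma^*\le1/4$ there. We claim that
\begin{equation}\label{neg}
\Big|\int_\Delta\chi_l\,d\tau\Big|\le2^{-l}\mu(\Delta)\quad
\text{for every cube }\Delta\subset Q\times\G^{d-2}\text{ of rank }k_l .
\end{equation}

Write $\Delta=\Delta'\times\Delta''$ with $\Delta'\subset Q$, and put $q=q_l$. Let
$f$ be the step function of rank $k_l'$ on $\G^2$ defined by
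\[
\int_If\,d\mu=\int_{I\times\Delta''}W_{2^q\one}\,d\tau
\quad\text{for all squares $I$ of rank $k_l'$.}
\]
The function $1_{\Delta''}$ is the average of $\pm W_\bn$ over $\bn<2^{k_l}\one$.
Hence, for $i,j<2^{k_l'}$, the coefficient $\widehat f(i,j)$ is the average of
$\pm a_{2^q+i,\,2^q+j,\,2^q\one+\bn}$ with the same signs. So for
$\bN\le2^{k_l'}\one$, the function $W_{2^q}(x)W_{2^q}(y)S_\bN f(x,y)$ is an
average of signed sums of four functions $\Sigma_\bm$, $\bm\in\mathcal I_l$.
Therefore $|S_\bN f|\le1$ on $P\cap Q$.

If $\bp\in\Delta'$ and $f(\bp)\ne0$, the square of rank $k_l'$ containing $\bp$
meets $P$, and $S_\bN f$ is constant on that square. Thus Lemma~\ref{Lkey}
applies and gives
\[
\Big|\int_\Delta\chi_l\,d\tau\Big|=\Big|\int_{\Delta'}\beta_lf\,d\mu\Big|
\le\eps_l=2^{-l}\mu(\Delta).
\]
This proves \eqref{neg}.

Call $\tau(\Delta)/\mu(\Delta)$ the density of a cube $\Delta$. Since $Q$ meets
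$P$, some cube in $Q\times\G^{d-2}$ has nonzero density. Changing the sign of the
series if necessary, we call this density $c>0$. Take $l_0$ such that
$2^{1-l_0}<c$ and $k_{l_0}$ exceeds the rank of this cube. Choose a subcube
$\Delta_{l_0}$ of rank $k_{l_0}$ and density at least $c$.

Suppose that $\Delta_l$, of rank $k_l$ and density $c_l$, has been chosen. The set
$\Delta_l\cap\{\chi_l=1\}$ is a union of cubes of rank $k_{l+1}$, of total measure
$\mu(\Delta_l)/2$. By \eqref{neg}, the value of $\tau$ on this set is
\[
\frac12\int_{\Delta_l}(1+\chi_l)\,d\tau\ge(c_l-2^{-l})\,\frac{\mu(\Delta_l)}2 .
\]
So one of these cubes, $\Delta_{l+1}$, has density $c_{l+1}\ge c_l-2^{-l}$. The
common point $\bg$ of the cubes $\Delta_l$ lies in $H_\G$, and
$S_{2^{k_l}\one}(\bg)=c_l\ge c-2^{1-l_0}>0$ for all $l\ge l_0$. This contradicts
convergence to zero at $\bg$.
\end{proof}

\begin{theorem}\label{T3}
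Let $d\ge3$. If a $d$-dimensional trigonometric series converges to zero over
rectangles on the null set $H_\T$, then it is trivial. Thus $\T^d\setminus H_\T$
is a $U$-set of full measure for convergence over rectangles.
\end{theorem}

\begin{proof}
We begin with an elementary observation. If a single trigonometric series
satisfies $|S_N|\le1$ on an interval for all $N\ge M$, then its coefficients are
bounded by a constant depending only on $M$ and the interval. For $|n|<M$ this is
the equivalence of norms on polynomials of bounded degree. For $n\ge M$ it follows
from $|a_ne(2nx)+a_{-n}|\le2$, since $e(2nx)$ sweeps out an arc whose length is
bounded below. Applying the observation to one variable after another extends it
to multiple series and boxes.

Let $A\subset\{1,2\}$ and fix $\bg^A$. As $\T^2\times Z\subset H_\T$, the series
converges to zero for all $\bg^B$ in a dense $G_\delta$ subset of $\T^B$. By
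Baire's theorem there are $M$ and a box in $\T^B$ on which $|S_\bN|\le1$ for all
$\bN\ge M\one$. By the observation, the sums
\begin{equation}\label{slices}
\sum_{|m^j|<N^j,\ j\in A}a_{\bm,\bn}\,e(\bm\cdot\bg^A)
\end{equation}
are bounded uniformly in $\bn\in\mathbb Z^B$ and $\bN^A\ge M\one$. Induction on
the size of $A$ removes the last restriction. Indeed, if $N^j<M$, then
\eqref{slices} is a combination, with unimodular coefficients, of fewer than $2M$
sums corresponding to $A\setminus\{j\}$.

For $\bn\in\mathbb Z^{d-2}$, let $\tau_\bn$ be the double series with coefficients
$a_{\cdot,\cdot,\bn}$. The cases $A=\emptyset$, $\{1\}$ and $\{1,2\}$ show that
$\tau_\bn$ has bounded coefficients, satisfies \eqref{rows}, and has bounded
partial sums at each point.

Let $\bp\in H_0$. Every sequence of pairs $(N^1,N^2)$ with $\min N^j\to\infty$ has
a subsequence along which $S_{N^1,N^2}\tau_\bn(\bp)$ tends to a limit $b_\bn$ for
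every $\bn$. Since $\{\bp\}\times\T^{d-2}\subset H_\T$, the series
$\sum b_\bn e(\bn\cdot\mathbf z)$ converges to zero over rectangles for every
$\mathbf z\in\T^{d-2}$. By the uniqueness theorem all $b_\bn$ vanish. Therefore
each $\tau_\bn$ converges to zero over rectangles on $H_0$, and is trivial by
Lemma~\ref{Ltwo}.
\end{proof}

A subset of a $U$-set is a $U$-set, and a superset of an $M$-set is an $M$-set.
The three theorems therefore give the following answer to the question of
\cite{AFR,Kh02,KP}.

\begin{cor}
Consider the Walsh system on $\G^d$ or the trigonometric system on $\T^d$,
$d\ge2$. For convergence over cubes and for iterated convergence, every set of
positive measure is an $M$-set. For convergence over rectangles this is true if
and only if $d=2$; for $d\ge3$ there are compact $U$-sets of measure arbitrarily
close to $1$. For the Walsh system, the same dichotomy holds for
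$\lambda$-convergence with each $\lambda>1$.
\end{cor}

\end{document}
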